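# Sign-changing standing waves of the gauged Schrödinger equation by convex minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Ouyang and Zhang proved that the planar Chern–Simons–Schrödinger equation with exponent $4<p<6$ has a least energy sign-changing radial solution. We give a short proof, valid for all $p>4$. After a rescaling, the solutions are the critical points of a strictly convex functional on the unit sphere of $L^p$. Repeated minimization over tangent hyperplanes, together with the intermediate value theorem, then produces a sign-changing solution. With the Borsuk–Ulam theorem, the same argument gives a solution with any prescribed number of nodes, for every value of the coupling constant.

## 1. Introduction

Let $\omega,\lambda>0$, and let $H=H^1_{\rm rad}(\mathbb R^2)$ be the space of real radial $H^1$ functions. We consider

$$-\Delta u+\omega u+V_u\,u=\lambda|u|^{p-2}u,\qquad u\in H,\tag{1}$$

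where $r=|x|$ and

$$h_u(r)=\frac12\int_0^r u(s)^2s\,ds,\qquad V_u(r)=\frac{h_u(r)^2}{r^2}+\int_r^\infty\frac{h_u(s)}{s}u(s)^2\,ds .$$

The energy is

$$I_\lambda(u)=\frac12\int_{\mathbb R^2}\Big(|\nabla u|^2+\omega u^2+\frac{h_u^2}{r^2}u^2\Big)dx-\frac\lambda p\int_{\mathbb R^2}|u|^p\,dx .$$

Throughout, $p>4$. The main theorem is the following.

**Theorem A.** *For every $\lambda>0$, equation (1) has a sign-changing solution whose energy is least among all sign-changing solutions in $H$.*

We also prove two complements.

**Theorem B.** *For every $\lambda>0$ and $k\ge1$, equation (1) has a solution with exactly $k$ zeros in $0<r<\infty$, all simple, whose energy is least among such solutions. These energies tend to infinity with $k$.*

**Theorem C.** *For all large $\lambda$, every sign-changing solution of (1) has energy strictly greater than twice the least energy of a nonzero solution. If $\lambda_n\to\infty$ and $u_n$ are corresponding least energy sign-changing solutions, then a subsequence of $\lambda_n^{1/(p-2)}u_n$ converges in $H$ to a sign-changing solution of $-\Delta w+\omega w=|w|^{p-2}w$.*

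### Previous results

Byeon, Huh and Seok [3] found positive solutions, using a Nehari–Pohozaev constraint when $4<p<6$. For $p>6$, Li, Luo and Shuai [7] found least energy sign-changing solutions, and Deng, Peng and Shuai [5] found solutions with a prescribed number of nodes. Both works need the nonlinearity to dominate the nonlocal term of the energy, which has degree six.

For $4<p<6$, Theorems A and C are due to Liu, Ouyang and Zhang [9, Theorems 1.1 and 1.2]. They also obtained infinitely many sign-changing solutions for small $\lambda$, without a count of the nodes [9, Theorem 1.3].

Theirs is the only earlier proof of Theorem A in this range that I know of. It adds two perturbations to the equation, one local and one nonlocal, and verifies the Palais–Smale condition for the perturbed functional. It then constructs a locally Lipschitz descending flow that preserves neighbourhoods of the positive and negative cones, applies the minimax theorem of [8], and removes the perturbations.

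### What is new

The proof of Theorem A, in Sections 2 and 3, uses no perturbation, Palais–Smale sequence, flow, deformation lemma, degree or minimax theorem. Beyond basic functional analysis, its only outside input is the compactness of the embedding $H\subset L^q(\mathbb R^2)$ for $2<q<\infty$, due to Strauss [11]. Its only topological input is the intermediate value theorem.

Theorem B removes the smallness of $\lambda$ from the multiplicity theorem of [9] and prescribes the number of nodes. To my knowledge it is new for $4<p<6$. Theorems A–C together contain all three theorems of [9].

### Credit for the ingredients

The use of scaling and the identity in Lemma 2 come from [3]. Formulas (3), and the convexity they reveal, appear in Perera's work [10] on the zero-mass equation. The map $S$ of Section 3 is a form of nonlinear inverse iteration; see [6], and [2] for sign-changing eigenfunctions of the $p$-Laplacian. Lemma 4(c) is a version of the standard cone estimate used in [1, 9]. Combining an iteration with Borsuk's theorem and a count of sign changes, as in Section 4, goes back to Buslaev and Tikhomirov [4] for homogeneous eigenvalue problems. The functional (4) is what makes these ideas applicable to (1). Everything needed from these works is proved below.

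## 2. Reduction to a convex functional

We regard elements of $H$ as continuous functions of $r\in(0,\infty)$. We write $\int g=\int_0^\infty g(r)\,r\,dr$ and take the norms $\|\cdot\|_q$ with respect to $r\,dr$. Put

$$\|u\|^2=\int (u'^2+\omega u^2),\qquad u^\pm=\max(\pm u,0),\qquad f(s)=|s|^{p-2}s,\qquad \beta=\frac{p-2}{p}.$$

With $w=\lambda^{1/(p-2)}u$ and $\varepsilon=\lambda^{-4/(p-2)}$, equation (1) becomes

$$-\Delta w+\omega w+\varepsilon V_w\,w=f(w).\tag{2}$$

Moreover $I_\lambda(u)=2\pi\lambda^{-2/(p-2)}E(w)$, where

$$E(w)=\frac12K(w)+\frac\omega2\|w\|_2^2-\frac1p\|w\|_p^p,\qquad K(w)=\int w'^2+\varepsilon B(w),\qquad B(w)=\int\frac{h_w^2}{r^2}w^2 .$$

We work with (2), for any $\varepsilon\ge0$.

**Lemma 1.** *$B$ is convex and $C^1$ on $H$, and*

$$B'(u)\varphi=2\int V_uu\varphi,\qquad \int V_uu^2=3B(u),\qquad 0\le V_u\le C\|u\|^4,\qquad V_u'=-\frac{2h_u^2}{r^3}.$$

*Proof.* Hölder's inequality and $H\subset L^2\cap L^8$ give $h_u(r)\le C\|u\|^2\min(1,r^{3/2})$. Since $u^2=2h_u'/r$, integration by parts gives

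$$V_u(r)=2\int_r^\infty\frac{h_u(s)^2}{s^3}\,ds,\qquad B(u)=\frac43\int_0^\infty\frac{h_u(s)^3}{s^3}\,ds.\tag{3}$$

The first formula gives the last two assertions. For each $s$, the map $u\mapsto h_u(s)$ is a nonnegative quadratic form. So the second formula shows that $B$ is convex and is a continuous homogeneous polynomial of degree six. By Fubini's theorem,

$$B'(u)\varphi=4\int_0^\infty\frac{h_u(s)^2}{s^3}\int_0^su\varphi\,r\,dr\,ds=2\int V_uu\varphi .$$

Finally, $B'(u)u=6B(u)$ by homogeneity. ∎

**Lemma 2.** *If $u\in H$ is a weak solution of $-\Delta u+(a+\varepsilon V_u)u=bf(u)$ with $a,b\in\mathbb R$, then $K(u)=\beta b\|u\|_p^p$.*

*Proof.* On $(0,\infty)$ the equation is an ODE, and $u$ is $C^2$ there. The function

$$G=r^2\Big(u'^2-(a+\varepsilon V_u)u^2+\frac{2b}p|u|^p\Big)$$

satisfies

$$G'=2r\Big(\frac{2b}p|u|^p-(a+\varepsilon V_u)u^2+\varepsilon\frac{h_u^2}{r^2}u^2\Big).$$

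Since $\int_0^\infty|G|\,dr/r<\infty$, the function $G$ tends to zero along some sequence $r\to0$ and some sequence $r\to\infty$. Integrating $G'$ therefore gives

$$a\|u\|_2^2+2\varepsilon B(u)=\frac{2b}p\|u\|_p^p.$$

Testing the equation with $u$ gives $K(u)+a\|u\|_2^2+2\varepsilon B(u)=b\|u\|_p^p$. Subtract. ∎

Now define

$$J(u)=\frac\omega2\|u\|_2^2+\frac{p-4}{2p}\Big(\frac{K(u)}\beta\Big)^{\frac{p-2}{p-4}},\qquad \tau(u)=\Big(\frac{K(u)}\beta\Big)^{\frac1{p-4}}.\tag{4}$$

The functional $K$ is convex and nonnegative, and $\frac{p-2}{p-4}>1$. Hence $J$ is **strictly convex**, coercive, even and $C^1$ on $H$, with $J(0)=0$. By Lemma 1,

$$J'(u)=A_uu,\qquad\text{where}\quad A_u=\tau(u)^2(-\Delta+\varepsilon V_u)+\omega$$

is regarded as a linear operator from $H$ to its dual.

Let $\Sigma=\{u\in H:\|u\|_p=1\}$. Call $u\in\Sigma$ a *critical point* if $J'(u)=\mu f(u)$ for some $\mu\in\mathbb R$. For $t>0$, put $u_t(r)=tu(tr)$.

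**Lemma 3.** *The nonzero solutions of (2) are exactly the functions $u_{\tau(u)}$, where $u\in\Sigma$ is a critical point. Moreover $E(u_{\tau(u)})=J(u)$.*

*Proof.* A change of variables gives

$$V_{u_t}(r)=t^2V_u(tr),\quad K(u_t)=t^2K(u),\quad \|u_t\|_2=\|u\|_2,\quad \|u_t\|_p^p=t^{p-2}\|u\|_p^p .$$

In particular, every nonzero element of $H$ has the form $u_t$ with $u\in\Sigma$ and $t>0$. For such $u$ and $t$, consider the equation

$$t^2(-\Delta u+\varepsilon V_uu)+\omega u=\mu f(u).$$

With $\mu=t^{p-2}$, it says that $u_t$ solves (2). With $t=\tau(u)$, it says that $u$ is critical. Whenever it holds, Lemma 2 gives $\mu=t^2K(u)/\beta=t^2\tau(u)^{p-4}$, so the conditions $\mu=t^{p-2}$ and $t=\tau(u)$ are equivalent.

Finally, for $t=\tau(u)$ we have $K(u_t)=\beta t^{p-2}$, and so

$$E(u_t)=\frac\omega2\|u\|_2^2+\Big(\frac\beta2-\frac1p\Big)t^{p-2}=J(u).\qquad∎$$

## 3. Proof of Theorem A

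Fix $L$ such that

$$X=\{u\in\Sigma:J(u)\le L\}$$

is nonempty, and give $X$ the $L^p$ metric. The positive constants $c,C$ may depend on $L$ and on the parameters of the equation.

Every sequence in $X$ has a subsequence converging weakly in $H$ and strongly in $L^p$. The continuous convex functionals $J$ and $K$ are weakly lower semicontinuous. Hence $X$ is compact, and $J$ and $K$ are lower semicontinuous on $X$. In particular, both have positive minima on $X$.

For $u\in X$, let $v=v(u)$ be the unique minimizer of $J$ on the closed hyperplane

$$\Pi_u=\Big\{y\in H:\int f(u)\,y=1\Big\},$$

which is tangent to $\Sigma$ at $u$. Define

$$\rho(u)=\|v\|_p,\qquad Su=\frac{v}{\rho(u)} .$$

**Lemma 4.**

*(a) $S$ is an odd continuous map from $X$ to $X$. Its fixed points are exactly the critical points in $X$.*

*(b) If a closed set $D\subset X$ contains orbit segments $u_n,Su_n,\dots,S^nu_n$ for all $n$, then $D$ contains a fixed point.*

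*(c) $\|(Su)^\pm\|_p\le C\|u^\pm\|_p^{p-1}$ for all $u\in X$.*

*Proof.* (a) By Hölder's inequality, $1=\int f(u)v\le\rho(u)$, with equality only if $v=u$. Since $J$ is convex, $J(0)=0$ and $u\in\Pi_u$, we get

$$J(Su)\le\frac{J(v)}{\rho(u)}\le\frac{J(u)}{\rho(u)}.\tag{5}$$

Thus $S(X)\subset X$, and the conditions $Su=u$, $\rho(u)=1$ and $v=u$ are equivalent. By convexity, $u$ minimizes $J$ on $\Pi_u$ exactly when $J'(u)$ is a multiple of $f(u)$. This identifies the fixed points. The map $S$ is odd because $J$ is even.

For continuity, let $u_n\to u$ in $X$, so that $f(u_n)\to f(u)$ in $L^{p/(p-1)}$. The functions $v_n=v(u_n)$ satisfy $J(v_n)\le L$. So every subsequence has a further subsequence converging, weakly in $H$ and strongly in $L^p$, to some $v_*\in\Pi_u$. The numbers $a_n=\int f(u_n)v$ tend to $1$, and $v/a_n\in\Pi_{u_n}$ for large $n$. Therefore

$$J(v_*)\le\liminf J(v_n)\le\lim J(v/a_n)=J(v).$$

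By uniqueness, $v_*=v$. Hence $v_n\to v$ in $L^p$, and both $\rho$ and $S$ are continuous.

(b) Otherwise $\rho\ge\rho_0>1$ on the compact set $D$. Then (5) gives $0<\min_XJ\le\rho_0^{-n}L$ for all $n$, which is impossible.

(c) The Lagrange condition for $v$ is $A_vv=\mu f(u)$, and testing with $v$ gives $\mu=\langle A_vv,v\rangle$. Since $J(v)\le L$, the quantities $\|v\|$, $\tau(v)$ and $\sup V_v$ are bounded. Since $K(v)\ge K(Su)\ge\min_XK$, we also have $\tau(v)\ge c$. Thus

$$A_vv=\mu f(u),\qquad 0<\mu\le C,\qquad \langle A_vy,y\rangle\ge c\|y\|^2\quad\text{for all } y\in H.\tag{6}$$

Testing with $\pm v^\pm$ gives

$$c\|v^\pm\|_p^2\le\langle A_vv^\pm,v^\pm\rangle=\pm\mu\int f(u)v^\pm\le C\|u^\pm\|_p^{p-1}\|v^\pm\|_p .$$

Since $\rho(u)\ge1$, the claim follows. ∎

**Proof of Theorem A.** Let $\Gamma$ be the intersection of $\Sigma$ with a two-dimensional subspace of $H$. It is compact, connected and symmetric. Take $L=\max_\Gamma J$, so that $\Gamma\subset X$. Put

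$$d(u)=\min\big(\|u^+\|_p,\|u^-\|_p\big).$$

By Lemma 4(c), there is $\delta\in(0,2^{-1/p}]$ such that, for $u\in X$,

$$d(u)<\delta\quad\Longrightarrow\quad d(Su)\le\tfrac12d(u).\tag{7}$$

Let $D=\{u\in X:d(u)\ge\delta\}$. By (7), an orbit that is once outside $D$ stays outside $D$, and every sign-changing fixed point lies in $D$.

For each $n$, the function $u\mapsto\|(S^nu)^+\|_p-\|(S^nu)^-\|_p$ is odd and continuous on $\Gamma$. It therefore vanishes at some $u_n\in\Gamma$. Then $d(S^nu_n)=2^{-1/p}$, so $S^nu_n\in D$. Hence the whole segment $u_n,Su_n,\dots,S^nu_n$ lies in $D$. By Lemma 4(b), $D$ contains a fixed point.

The sign-changing critical points in $X$ thus form the nonempty compact set $\{u\in D:Su=u\}$, and $J$ attains its minimum on this set. Critical points outside $X$ have $J>L$. By Lemma 3, the minimizer rescales to a least energy sign-changing solution. ∎

## 4. Proof of Theorem B

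For a continuous function $g$ on $(0,\infty)$, let $Z(g)$ be its number of sign changes. That is, $Z(g)$ is the supremum of the $j\ge0$ for which there are $r_0<\dots<r_j$ with $g(r_{i-1})g(r_i)<0$ for $1\le i\le j$. For $k\ge1$ and $u\in H$, put

$$d_k(u)=\inf\{\|u-z\|_p:\ z\in H,\ Z(z)<k\}.$$

This function is positively homogeneous and $1$-Lipschitz for the $L^p$ norm.

We have $d_k(u)=0$ if and only if $Z(u)<k$. Indeed, if $z_n\to u$ in $L^p$, then a subsequence converges almost everywhere. If $u$ alternates in sign at $k+1$ points, we can choose them to be points of convergence, and then $Z(z_n)\ge k$ for some $n$.

The next lemma replaces Lemma 4(c).

**Lemma 5.** *$d_k(Su)\le C\,d_k(u)^{p-1}$ for all $u\in X$ and $k\ge1$.*

*Proof.* Let $v$ and $\mu$ be as in (6), and let $z\in H$ satisfy $Z(z)<k$. Since $f$ is strictly increasing, the function

$$g=f(u)-f(u-z)\in L^{p/(p-1)}$$

has the same sign as $z$ at every point. By (6) and the Lax–Milgram lemma, there is $y\in H$ with $A_vy=\mu g$.

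Let $\Omega$ be a component interval of $\{y\ne0\}$. Testing with $y\mathbf 1_\Omega\in H$ gives $\int gy\mathbf 1_\Omega>0$. So $g$ has the sign of $y$ somewhere in each such interval. It follows that $Z(y)\le Z(g)=Z(z)<k$.

Finally, $A_v(v-y)=\mu f(u-z)$. Testing with $v-y$ and using (6), we get

$$d_k(Su)\le d_k(v)\le\|v-y\|_p\le C\|u-z\|_p^{p-1}.$$

Take the infimum over $z$. ∎

**Proof of Theorem B.** Let $F_j\subset H$ be the space of functions $q(r)e^{-r}$, where $q$ is a polynomial of degree at most $j$. Then $\Gamma=F_k\cap\Sigma$ is a symmetric $k$-sphere on which $d_{k+1}=0$. Take $L=\max_\Gamma J$, and consider the compact set

$$Y=\Big\{u\in X:\int u\varphi=0\ \text{ for all }\varphi\in F_{k-1}\Big\}.$$

Every $u\in Y$ has $Z(u)\ge k$. Otherwise, placing one root at each sign change gives a nonzero polynomial $q$ of degree less than $k$ with $qu\ge0$, and then $\int uqe^{-r}>0$. Hence $d_k\ge\delta$ on $Y$ for some $\delta>0$. By Lemma 5, we can decrease $\delta$ so that (7) holds with $d_k$ in place of $d$.

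The Borsuk–Ulam theorem states that every odd continuous map from a $k$-sphere to $\mathbb R^k$ has a zero. Since $\dim F_{k-1}=k$, it gives for each $n$ a point $u_n\in\Gamma$ with $S^nu_n\in Y$. By (7) for $d_k$ and Lemma 5 for $d_{k+1}$, the segment $u_n,\dots,S^nu_n$ lies in the closed set

$$D=\{u\in X:\ d_k(u)\ge\delta,\ d_{k+1}(u)=0\}.$$

By Lemma 4(b), $D$ contains a fixed point. By (7), the fixed points in $D$ are exactly the critical points in $X$ with $Z=k$. Minimizing $J$ over this compact set and applying Lemma 3, we obtain a solution of least energy among those with $Z=k$.

A nonzero solution satisfies a linear second-order ODE with continuous coefficients on $(0,\infty)$, so its zeros are simple. Our solution therefore has exactly $k$ zeros.

It remains to bound the energy from below. For any solution $w$ of (2), Lemma 2 gives

$$E(w)=\frac\omega2\|w\|_2^2+\frac{p-4}{2p}\|w\|_p^p.\tag{8}$$

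Let $\sigma=\min_\Sigma\|u\|^2>0$, which is attained by the compact embedding. Let $z=w\mathbf 1_\Omega\neq0$, where $\Omega$ is a component of $\{w\ne0\}$ or one of the sets $\{\pm w>0\}$. Testing (2) with $z$ gives

$$\sigma\|z\|_p^2\le\|z\|^2\le\|z\|_p^p,\qquad\text{and hence}\qquad\|z\|_p^p\ge\sigma^{p/(p-2)}.\tag{9}$$

So a solution with $k$ zeros has $E(w)\ge\frac{p-4}{2p}(k+1)\sigma^{p/(p-2)}$. ∎

## 5. Proof of Theorem C

We now show the dependence on $\varepsilon$ by a subscript. Let $c_\varepsilon$ and $m_\varepsilon$ be the least energies of nonzero solutions and of sign-changing solutions of (2), respectively.

The minimum of $J_\varepsilon$ on $\Sigma$ is attained, so $c_\varepsilon=\min_\Sigma J_\varepsilon$ by Lemma 3. For fixed $u$, the value $J_\varepsilon(u)$ is continuous and nondecreasing in $\varepsilon\ge0$. Hence $c_\varepsilon\to c_0$ as $\varepsilon\to0$. With $\Gamma$ as in the proof of Theorem A, we also have $m_\varepsilon\le\max_\Gamma J_1$ for $\varepsilon\le1$.

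Let $\varepsilon_n\to0$, and let $w_n$ be sign-changing solutions with energies $m_{\varepsilon_n}$. By (8) and the inequality $\|w_n\|^2\le\|w_n\|_p^p$, they are bounded in $H$. Along a subsequence, $w_n\to w$ weakly in $H$ and strongly in $L^p$. By Lemma 1,

$$(-\Delta+\omega)w_n=f(w_n)-\varepsilon_nV_{w_n}w_n\longrightarrow f(w)$$

in the dual of $H$. So $w_n\to w$ strongly in $H$, and $-\Delta w+\omega w=f(w)$. By (9), $\|w^\pm\|_p^p\ge\sigma^{p/(p-2)}$, so $w$ changes sign. This proves the convergence statement.

If $Q$ minimizes $\|u\|^2$ on $\Sigma$, then $\sigma^{1/(p-2)}Q$ solves (2) with $\varepsilon=0$. This has two consequences: $c_0\le\frac\beta2\sigma^{p/(p-2)}$, and $Q$ has only simple zeros. Each of $w^\pm$ vanishes on an interval, so neither is a multiple of such a minimizer. The first inequality in (9) is therefore strict for both parts of $w$. It follows that

$$\lim m_{\varepsilon_n}=E_0(w)=\frac\beta2\|w\|_p^p>\beta\sigma^{p/(p-2)}\ge2c_0=\lim2c_{\varepsilon_n}.$$

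Every sequence $\varepsilon_n\to0$ has a subsequence with this property. Hence $m_\varepsilon>2c_\varepsilon$ for all small $\varepsilon$, that is, for all large $\lambda$. ∎
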